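# Approximating Degree-Two Boolean #CSP Without Free Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider approximate counting for Boolean CSPs with constants in which every variable occurs at most twice. This is the degree bound left open by Dyer, Goldberg, Jalsenius and Richerby. We show that the bound does not change the approximation complexity unless the language consists of Δ-matroids or belongs, up to complementation, to one of two explicit families of Horn languages. The classification is complete for conjunctions of implications, and for 2-CNF languages that are neither Horn nor dual Horn. Among languages that do not consist of Δ-matroids, we also determine which are hard under every positive weighting of their tuples: assuming P ≠ NP, exactly those that are not affine, Horn or dual Horn.

## 1. Introduction

An instance of a Boolean constraint satisfaction problem (CSP) consists of 0/1 variables and constraints drawn from a fixed set Γ of relations. Its *degree* is the largest number of occurrences of a variable. At degree two, constraints can be drawn as vertices and variables as edges. Counting solutions then includes counting matchings, perfect matchings and edge covers.

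### 1.1. Decision CSP

With constants available, degree three is as hard as unbounded degree [DF03]. Feder [Fed01] proved the same for degree two, provided some relation is not a Δ-matroid. This gives hardness of approximate counting whenever the unrestricted decision problem is NP-complete. By Schaefer's theorem [Sch78], it says nothing about Horn, dual Horn or 2-CNF languages, where deciding is easy but counting is usually hard.

### 1.2. Approximate counting

At unbounded degree, each Boolean counting CSP is exactly solvable, equivalent to #BIS (counting independent sets in bipartite graphs), or equivalent to #SAT [DGJ10]. Dyer, Goldberg, Jalsenius and Richerby [DGJR10] carried this over to every degree bound d ≥ 3, apart from monotone languages, which they related to hypergraph independent sets. Those were later treated by Sly [Sly10] and by Liu and Lu [LL15]. The method of [DGJR10] is to simulate equality exactly, and its authors observed that this seems to fail at degree two.

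The closest earlier work is by McQuillan [McQ12]. He classified the degree-two problem outside the Δ-matroid case when the instance may put arbitrary weights on the variables. These weights can strictly increase the complexity. The relation NAND(x,y) ∧ NAND(x,z) is hard with them. Without them, its instances describe independent sets in graphs of degree at most four, which can be counted approximately [Wei06].

There has also been recent algorithmic progress. Perfect matchings [OAI26, LM26] and common bases of two matroids [CL26] now have fully polynomial randomized approximation schemes (FPRASes). Liu and Yin [LY26] approximate #BIS in time exp(Õ(n^{1/3})).

### 1.3. Our result

We work in the model of [DGJR10], where no weights are supplied. Our main result, Theorem 6.1, shows that degree two is as hard as unbounded degree outside the Δ-matroid languages and an explicit exceptional class. Theorem 6.2 shows that any criterion depending only on the supports of constraints must treat Horn languages separately.

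The method replaces exact equality by a chain of implications with a strong bias at each end. The biases make the chain almost constant, and their ratio acts as an adjustable weight.

These results fall short of a full classification. The Δ-matroid and exceptional cases remain open in general, as does the existence of an FPRAS for #BIS.

## 2. Preliminaries

### 2.1. Basic notation

Tuples are ordered coordinatewise, and ∧, ∨, ⊕ act coordinatewise. We write q̄ for the bitwise complement of q, and extend complementation to relations and languages. Complementing a language does not change its counting problem.

A *pinning* of a relation is obtained by fixing some coordinates, possibly none, and deleting them. Matrices have rows and columns indexed by 0, 1.

### 2.2. Boolean constraint satisfaction problems

Languages are finite. Let Γᶜ = Γ ∪ {{0},{1}}. The problem #CSP(Γᶜ) asks for the number Z of satisfying assignments, and #CSP₂(Γᶜ) is its restriction to degree at most two. A constant in a scope abbreviates a fresh pinned variable.

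A *weighting* of Γ gives each tuple of each relation a positive rational weight. Then Z is the sum, over satisfying assignments, of the product of the weights used. Languages are unweighted unless stated otherwise.

A *gadget* is an instance of degree at most two with distinguished variables, its *terminals*, each occurring once. It *realizes* the function sending each assignment of the terminals to the total weight of its satisfying extensions. Realizable functions are closed under pinning a terminal, summing out a terminal, and joining two terminals into one internal variable. In particular, realizable matrices are closed under products and transposition.

### 2.3. Approximation complexity

We use FPRASes and approximation-preserving reductions, written ≤_AP and ≡_AP, as in [DGGJ04]. An FPTAS is a deterministic FPRAS. We rely on the following results.

**(F1)** [DGJ10] The problem #CSP(Γᶜ) is in FP if Γ is affine. Otherwise it is ≡_AP #BIS if Γ ⊆ IM-conj, and ≡_AP #SAT if not. These classes are defined in Section 3.

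**(F2)** [AK00] For some c > 0, it is NP-hard to approximate the independence number of an n-vertex graph of degree at most three within additive error cn.

**(F3)** [VV86, DGGJ04] #SAT has an FPRAS relative to an NP oracle. So #SAT is AP-reducible to any counting problem that is NP-hard to approximate.

**(F4)** [CGG+16] Counting independent sets in bipartite graphs of degree at most six is ≡_AP #BIS.

**(F5)** [OAI26, LM26] Counting perfect matchings in simple graphs has an FPRAS.

**(F6)** [HPR20, JKP20] For each Δ there is a λ > 0 with the following property. Let H have degree at most Δ. Give each connected vertex set γ a weight in [0, λ^{|γ|}], computable in time exp(O(|γ|)). Then there is an FPTAS for the sum, over all vertex sets, of the product of the weights of their components.

## 3. Classes of relations

A relation is:

- *affine* if it is closed under a ⊕ b ⊕ c;
- *Horn* if it is closed under ∧, and *dual Horn* if it is closed under ∨;
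- *bijunctive* if it is definable in 2-CNF, or equivalently is closed under majority.

The class IM-conj consists of conjunctions of constants and implications. These are exactly the relations that are both Horn and dual Horn. A language has one of these properties when all its relations do.

The first lemma is a version of a lemma of Creignou and Hermann [CH96] that uses no repeated variables.

**Lemma 3.1.** *Every non-affine relation has a pinning with exactly three tuples.*

*Proof.* Let S be a non-affine pinning of least arity. Fixing any coordinate of S leaves an affine set. Choose a, b, c ∈ S with a ⊕ b ⊕ c ∉ S. These three tuples are distinct, and there is no coordinate at which all three agree.

Suppose S has a fourth tuple d. Choose i with dᵢ ≠ aᵢ ⊕ bᵢ ⊕ cᵢ. After renaming a, b, c, we have aᵢ = bᵢ = dᵢ ≠ cᵢ. Complementing coordinates, assume c = 0. Each set Sⱼ = {s ∈ S : sⱼ = 0} is then a linear subspace. The plane P = {a, b, d, a ⊕ b ⊕ d} lies in S, because its tuples agree at i.

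Let W be the direction space of P. Some two coordinates restrict to distinct nonzero linear functionals on W. Let j be one of them, with kernel {0, δ}. Some u ∈ P has uⱼ = 0. Then u and u ⊕ δ lie in Sⱼ, so δ ∈ S. Since δᵢ = 0, we have δ ∈ Sᵢ.

The other coordinate puts a second nonzero vector of W in Sᵢ. Hence W ⊆ Sᵢ and a ⊕ b ∈ S, a contradiction. ∎

An *OR-link* is a non-negative matrix K with K₀₀ = 0 and K₀₁K₁₀ > 0. A *NAND-link* has K₁₁ = 0 and K₀₁K₁₀ > 0. Both have negative determinant.

**Lemma 3.2.** *Under any weighting, a non-Horn relation realizes an OR-link, and a relation that is not dual Horn realizes a NAND-link.*

*Proof.* Call a pinning *bad* if it is nonempty, omits the all-zero tuple and has no coordinate that is identically 1. Suppose a, b ∈ R and a ∧ b ∉ R. Pinning the coordinates where a and b agree gives a bad pinning.

Let S be a bad pinning of least arity and let x be a coordinate of S. Pinning x to 0 leaves a nonempty relation without the all-zero tuple. By minimality, some coordinate y is identically 1 on it. So (x,y) takes the value 01 in S but never 00. It also takes the value 10, since y is not identically 1 on S. Summing out the other coordinates gives an OR-link. The second claim follows by complementation. ∎

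A relation R is a *Δ-matroid* if the following holds. Whenever a, b ∈ R and aᵢ ≠ bᵢ, there is a j with aⱼ ≠ bⱼ such that flipping the coordinates {i, j} of a gives a tuple of R. Here j = i is allowed. A *Δ-matroid language* is one that consists of Δ-matroids.

A *fork* of R is a triple (S, x, q) such that:

- S is a pinning of R of arity at least three;
- q and q̄ both lie in S;
- q is the only tuple of S with value qₓ at coordinate x.

Such minimal obstructions also underlie [Fed01, McQ12].

**Lemma 3.3.** *A relation is a Δ-matroid if and only if it has no fork.*

*Proof.* A fork violates the axiom with a = q̄, b = q and i = x.

Conversely, suppose a, b, i violate the axiom. Consider the tuples of R that agree with a wherever b does and differ from a at i. Let q be one closest to a. It differs from a in at least three places. Pin the coordinates where q and a agree. By the choice of q, the result is a fork with x = i. ∎

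For p ≤ q in a relation R, the *interval* [p, q] is the set {a ∈ R : p ≤ a ≤ q}. Apart from constant coordinates, it is a pinning of R.

**Definition 3.4.** A Horn relation is *slender* if no interval has exactly three elements, and the tuples of each two-element interval differ in at most two places. It is *repulsive* if, in each of its forks, q is 1 at x and 0 elsewhere.

A language is *exceptional* if it or its complement consists entirely of slender Horn relations, or entirely of repulsive Horn relations.

Conjunctions of NANDs are both slender and repulsive. So the monotone languages, which are already singled out in [DGJR10], are exceptional.

## 4. Simulating equality

In this section Γ may be weighted, except in Proposition 4.4.

A *tap* is a non-negative function g(s,t,z) such that g(1,0,·) = 0 and the vectors u = g(0,0,·) and v = g(1,1,·) are linearly independent. Thus a tap enforces s ≤ t. When s = t, its third terminal carries information about their common value.

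**Lemma 4.1.** *Suppose a relation of Γ has a fork (S, x, q). Then Γ realizes a tap if either*

1. *q_y = qₓ for some y ≠ x, or*
2. *Γ realizes both an OR-link and a NAND-link.*

*Proof.* Complementing all values of a tap and exchanging its first two arguments gives a tap. So we may assume qₓ = 1.

Choose coordinates y and z distinct from each other and from x, with q_y = 1 in case 1. Sum out the other coordinates to obtain h(x,y,z). Then h(1,y,z) > 0 only at (q_y, q_z), and h(0, q̄_y, q̄_z) > 0.

If q_y = 1, take g = h. Otherwise, take an OR-link K and put

$$g(s,t,z)=\sum_y h(s,y,z)K_{yt}.$$

In both cases g(1,0,·) = 0, the support of v is {q_z}, and u(q̄_z) > 0. ∎

The next lemma builds a two-phase gadget for each vertex of a graph, in the tradition of [DFJ02, Sly10]. For a vertex set S, let e(S) be the number of edges inside S.

**Lemma 4.2.** *Suppose Γ realizes a tap and a matrix M with positive entries and det M ≠ 0. There are positive rational constants θ, κ and C ≥ 1, with κ − 1 of the same sign as det M, for which the following holds.*

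*Let G be a simple n-vertex graph with degrees d_w ≥ 1. Let k ≥ 1 be an integer and let δ > 0. For each vertex w, suppose we have gadgets realizing known positive multiples of (1, A_w) and (A′_w, 1), where A′_w ≥ C^{2kd_w}/δ. Then we can construct in polynomial time an instance of degree two and a number N > 0 such that*

$$NY\le Z\le(1+\delta)^nNY,$$

*where*

$$Y=\sum_{S\subseteq V(G)}\kappa^{k\,e(S)}\prod_{w\in S}\lambda_w,\qquad \lambda_w=\theta^{kd_w}A_w/A'_w .$$

*The instance consists of the given gadgets and O(k|E(G)|) further constraints.*

*Proof.* For a vertex w, put D = 2kd_w. Form the chain of taps g(x_{i−1}, xᵢ, zᵢ) for 1 ≤ i ≤ D. Attach (1, A_w) to x₀ and (A′_w, 1) to x_D.

The taps force x₀ ≤ … ≤ x_D. Put r = g(0,1,·). Up to a known factor, the chain realizes the following function of z₁, …, z_D:

$$A'_w\,u^{\otimes D}+A_w\,v^{\otimes D}+\sum_{i=1}^{D}u^{\otimes(i-1)}\otimes r\otimes v^{\otimes(D-i)}.$$

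Call the first two terms the *pure* states 0 and 1, and call the others *mixed*.

For each edge of G, join 2k terminals of one endpoint's chain to 2k terminals of the other's. Make k of these connections through M and k through Mᵀ. Every variable now occurs at most twice, and Z expands as a sum over choices of one state per vertex.

*Mixed states.* Each connection contributes pᵀMp′ for some p, p′ ∈ {u, v, r}. Since M is positive, there is a constant C₁ ≥ 1 such that this number lies in [1/C₁, C₁] whenever p and p′ are nonzero.

Fix the states of all vertices except w, and ignore choices in which a zero vector occurs. Omitting factors that do not involve w, the mixed states of w contribute at most D·C₁^D in total. Its pure state 0 contributes at least A′_w·C₁^{−D}. With C = 2C₁², the ratio of these is at most δ.

So discarding the mixed states, one vertex at a time, reduces Z by a factor of at most (1+δ)ⁿ.

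*Pure states.* Let B = [u v]ᵀ M [u v]. Its entries are positive, and det B has the sign of det M. An edge whose endpoints have pure states s and t contributes

$$(B_{st}B_{ts})^k=B_{00}^{2k}\,\theta^{k(s+t)}\kappa^{kst},\qquad 
\theta=\frac{B_{01}B_{10}}{B_{00}^2},\quad 
\kappa=\Big(\frac{B_{00}B_{11}}{B_{01}B_{10}}\Big)^{2}.$$

Hence the pure states sum to a known multiple of Y. ∎

Say that Γ *has biases* if there is a constant C₂ with the following property. For every T ≥ 1, Γ realizes multiples of (1, A) and (A′, 1) for some A, A′ ∈ [T, C₂T].

**Proposition 4.3.** *Suppose Γ has biases and realizes a tap and a positive matrix of negative determinant. Then, for some c > 0, it is NP-hard to approximate Z within a factor e^{cm} on instances of degree two with m variables.*

*Proof.* Here κ < 1. Fix a large constant Λ, and fix k with κᵏ ≤ 1/(C₂Λ). Let G have degree at most three, no isolated vertices, and independence number α.

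Apply Lemma 4.2 with δ = 1. First choose each A′_w to be a sufficiently large constant. Then choose A_w so that Λ ≤ λ_w ≤ C₂Λ. These choices depend only on d_w, so the instance has O(n) variables.

A maximum independent set contributes at least Λ^α to Y. Every vertex set S satisfies |S| − e(S) ≤ α, so it contributes at most (C₂Λ)^α. Therefore

$$\alpha\log\Lambda\le\log(Z/N)\le\alpha\log\Lambda+n\log(4C_2).$$

For Λ large enough, and then c small enough, an approximation to Z gives α within the error in (F2). ∎

Let U be the implication matrix, with rows (1,1) and (0,1). The column sums of U^{ℓ−1} are (1, ℓ), and its row sums are (ℓ, 1). So a language that realizes U realizes both vectors, with gadgets of size O(ℓ). In particular, it has biases.

**Proposition 4.4.** *If an unweighted language Γ realizes U and a tap, then #BIS ≤_AP #CSP₂(Γᶜ).*

*Proof.* Take M = UᵀU, so that κ > 1. By (F4), it suffices to estimate the number i(G) of independent sets in a bipartite graph G of degree at most six. Let its sides be L and R. We may assume it has no isolated vertices.

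Given the accuracy ε, put δ = ε/(10n). Let k be least such that η := κ^{−k} ≤ δ. Define

$$\lambda^*_w=\begin{cases}\eta^{d_w}&w\in L,\\ 1&w\in R,\end{cases}\qquad \rho_w=\lambda_w^*\,\theta^{-kd_w},$$

$$A'_w=\big\lceil (C^{12k}+\rho_w^{-1})/\delta\big\rceil,\qquad A_w=\lceil\rho_wA'_w\rceil .$$

Since k = O(log(n/ε)), these integers are polynomial in n/ε. Lemma 4.2 applies, and λ*_w ≤ λ_w ≤ (1+δ)λ*_w.

With λ* in place of λ, the weight of S in Y is η raised to the number of edges between S ∩ L and R ∖ S. Complementing S within R turns the sum into

$$Y^*=\sum_S\eta^{e(S)}.$$

We claim that i(G) ≤ Y* ≤ (1+η)^{|E|} i(G). To see this, make the edges hard constraints one at a time. Given a set containing both ends of the current edge, delete a fixed one of those ends. This map is injective, respects the earlier hard constraints, and multiplies the weight by at least 1/η. So each step loses a factor of at most 1+η.

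Since |E| ≤ 3n, we obtain

$$i(G)\le Z/N\le(1+\delta)^{5n}\,i(G)\le e^{\varepsilon/2}\,i(G).$$

One oracle call with accuracy ε/2 completes the reduction. ∎

## 5. Classifying relations

**Lemma 5.1.** *Suppose Γ is not affine, not Horn, not dual Horn and not a Δ-matroid language. Then every weighting of Γ satisfies the hypotheses of Proposition 4.3.*

*Proof.* Lemma 3.2 gives an OR-link and a NAND-link. Lemmas 3.3 and 4.1 then give a tap.

Take the three tuples from Lemma 3.1. Some two coordinates distinguish all three. Summing out the rest gives a matrix with exactly one zero entry. If the zero is at 11, multiply on the left by an OR-link. If it is at 00, multiply on the left by a NAND-link. Transposing if necessary, we realize

$$X=\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix},\qquad \alpha,\beta,\gamma>0.$$

Let P = XᵀX and let K be either link. Then PKP is positive and has negative determinant.

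It remains to produce biases. Exchanging the values 0 and 1 and transposing X swaps α and γ, so we may assume γ ≥ α. Multiplication by X sends the row vector (1, ρ) to a multiple of (1, (β+γρ)/α). Start with ρ = 1, which is obtained by summing out a terminal. Each step increases ρ by at least β/α, and by a factor of at most (β+γ)/α. This gives the required vectors (1, A).

For a NAND-link K, we have (1, A)K = (K₀₀ + K₁₀A, K₀₁). The ratio of these entries is Θ(A), which gives the required vectors (A′, 1). ∎

**Lemma 5.2.** *Let Γ be an unweighted Horn language. Suppose some relation of Γ is not slender and some relation is not repulsive. Then either Γ realizes ternary equality, or it realizes both U and a tap.*

*Proof.* Suppose the tuples of a two-element interval differ in at least three places. That interval is an equality relation of arity at least three. Summing out surplus coordinates gives ternary equality.

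Otherwise, there is a three-element interval p < m < q. Choose a coordinate x where m and q differ, and a coordinate y where p and m differ. The three tuples give (x,y) the values 00, 01 and 11. Summing out the other coordinates realizes U.

Now take a fork (S, x, q) witnessing that some relation is not repulsive. If qₓ = 1, then q has another 1. If qₓ = 0, then q ∧ q̄ is the all-zero tuple and lies in S. It agrees with q at x, so it equals q. In both cases, part 1 of Lemma 4.1 gives a tap. ∎

**Lemma 5.3.** *A nonempty bijunctive Δ-matroid is a product, on disjoint sets of coordinates, of constants, binary equalities, binary disequalities, and constraints saying that at most one of a list of literals is true.*

*Proof.* Remove the constant coordinates. Say that literals on different variables *conflict* if no tuple makes both true. Since the relation is bijunctive, it is defined by its conflicts.

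Suppose ℓ conflicts with distinct literals m and m′. These are on different variables, since otherwise ℓ would never be true. They must also conflict with each other. If not, take a tuple a satisfying m and m′, and a tuple b satisfying ℓ. Making ℓ true in a then requires at least two further flips, which violates the Δ-matroid axiom. Thus the conflict graph is a disjoint union of cliques.

Suppose x conflicts with m and ¬x conflicts with m′. Then m and m′ are never both true, and m ≠ m′. If they were on different variables, they would conflict. Then m′ would conflict with both x and ¬x, which is impossible. Hence m′ = ¬m.

This holds for every choice of m and m′, so the two cliques are {x, m} and {¬x, ¬m}. They form a separate equality or disequality factor. Every other variable has at most one literal in a nontrivial clique, and these cliques give the at-most-one factors. A variable in no conflict is a list of length one. ∎

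## 6. Complexity

**Theorem 6.1.** *Let Γ be a Boolean constraint language.*

- *If Γ is affine, then #CSP₂(Γᶜ) ∈ FP.*

*Suppose instead that Γ is not affine, not a Δ-matroid language and not exceptional.*

- *If Γ ⊆ IM-conj, then #CSP₂(Γᶜ) ≡_AP #BIS.*
- *Otherwise, #CSP₂(Γᶜ) ≡_AP #SAT.*

*Proof.* The affine case and the upper bounds follow from (F1). If Γ is neither Horn nor dual Horn, apply Lemma 5.1, Proposition 4.3 and (F3).

Otherwise, by complementation, assume Γ is Horn. It is not exceptional, so Lemma 5.2 applies.

Suppose Γ realizes ternary equality. Chains of this gadget realize equality of every arity. In any instance, give each occurrence of a variable its own copy, and join the copies by an equality gadget. This gives an instance of degree two with the same number of solutions, and (F1) finishes the proof.

Suppose instead that Γ realizes U and a tap. If Γ ⊆ IM-conj, apply Proposition 4.4. If not, Γ is not dual Horn, so Lemma 3.2 gives a NAND-link K. With P = UᵀU, the matrix PKP is positive and has negative determinant. Since U supplies biases, Proposition 4.3 and (F3) apply. ∎

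The next theorem identifies the languages whose hardness is independent of the weights.

**Theorem 6.2.** *Suppose Γ is not a Δ-matroid language.*

- *If Γ is affine, Horn or dual Horn, then some weighting of Γ has an FPTAS at degree two.*
- *Otherwise, for every weighting there is a c > 0 such that approximation within a factor e^{cm} is NP-hard on instances of degree two with m variables.*

*Proof.* The second item is Lemma 5.1 with Proposition 4.3. For affine Γ, give every tuple weight 1.

Let Γ be Horn, with maximum arity r. Give a tuple containing j ones the weight λʲ, for a small rational λ < 1. In polynomial time, either find the least solution of the instance or find that there is no solution. Variables that are 1 in the least solution are 1 in every solution, so fix them. Remove the variables that occur in no constraint, each of which contributes a factor of 2.

Join two remaining variables if they share a constraint. This graph has degree at most 2(r−1), and each constraint meets at most one component of any vertex set. The empty set is a solution. Hence a set of variables is a solution if and only if each of its components is one.

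Relative to the least solution, the weight is a product over components. A component γ has weight at most λ^{|γ|}. Apply (F6). The dual Horn case follows by complementation. ∎

For two natural classes, no case is left open.

**Corollary 6.3.** *Let Γ ⊆ IM-conj. If Γ is affine or a Δ-matroid language, then #CSP₂(Γᶜ) ∈ FP. Otherwise, #CSP₂(Γᶜ) ≡_AP #BIS.*

*Proof.* Suppose Γ is a Δ-matroid language. In Lemma 5.3, no at-most-one factor can have three literals. Two of them would have the same sign, contradicting closure under ∧ or ∨. So all factors have arity at most two. An instance therefore decomposes into paths and cycles, which can be evaluated by matrix multiplication.

Now suppose Γ is neither affine nor a Δ-matroid language. The three tuples of Lemma 3.1 are closed under ∧ and ∨, so they form a chain. Thus some relation is not slender.

In any fork (S, x, q), both q ∧ q̄ and q ∨ q̄ lie in S. One of them agrees with q at x, so q is a constant tuple. Thus some relation is not repulsive.

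The same arguments apply to the complement of Γ. So Γ is not exceptional, and Theorem 6.1 applies. ∎

**Corollary 6.4.** *Let Γ be bijunctive, but neither Horn nor dual Horn.*

- *If Γ is affine, then #CSP₂(Γᶜ) ∈ FP.*
- *Otherwise, if Γ is a Δ-matroid language, then #CSP₂(Γᶜ) has an FPRAS.*
- *Otherwise, #CSP₂(Γᶜ) ≡_AP #SAT.*

*Proof.* Only the second item remains. Split the constraints into the factors of Lemma 5.3. Eliminate equalities and disequalities by substitution, and propagate constants.

If a variable occurs twice in one constraint, it is either forced or forces the other literals there to be false. Simplify accordingly. Variables with no remaining occurrence contribute a factor of 2. Unless a contradiction is found, we are left with at-most-one constraints of degree at most two.

Build a multigraph with one *optional* vertex for each constraint. Represent the variables as follows.

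- A variable that occurs twice with the same sign becomes an edge between its two constraints.
- A variable that occurs once becomes an edge from its constraint to a new optional vertex.
- A variable that occurs with opposite signs becomes a new *compulsory* vertex, adjacent to both constraints.

Solutions correspond bijectively to matchings that cover every compulsory vertex.

Add j new vertices, each adjacent to all optional vertices. The number of perfect matchings of the result is j! times the number of our matchings that miss exactly j optional vertices. Subdividing every edge twice makes the graph simple and preserves this number. Apply (F5) for each j, with amplified confidence, then divide by j! and sum. ∎

The table gives some examples.

| Language | Complexity at degree two |
|---|---|
| (x→y) ∧ (x→z) | ≡_AP #BIS |
| (x→y) ∧ NAND(x,z) | ≡_AP #SAT |
| NAND(x,y) ∧ NAND(x,z) | FPTAS [Wei06] |
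| The previous relation together with OR(x,y) | ≡_AP #SAT |
| At most one of three literals, all sign patterns | FPRAS |
| x = y ∧ z | Exceptional; not decided here |

The third row is not a Δ-matroid language. So, unless NP = RP, the counting analogue of Feder's theorem needs an additional exceptional class. We do not claim that Definition 3.4 gives the smallest possible one.

We leave open the classification of the exceptional languages. The main remaining question at degree two is whether every language of even Δ-matroids has an FPRAS. The corresponding decision problem is in P [KKR18].

## References

- [AK00] P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.*, 2000.
- [CGG+16] J.-Y. Cai, A. Galanis, L. A. Goldberg, H. Guo, M. Jerrum, D. Štefankovič, E. Vigoda. #BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. *JCSS*, 2016.
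- [CH96] N. Creignou, M. Hermann. Complexity of generalized satisfiability counting problems. *Inform. and Comput.*, 1996.
- [CL26] X. Chen, K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724.
- [DF03] V. Dalmau, D. Ford. Generalized satisfiability with limited occurrences per variable. *MFCS*, 2003.
- [DFJ02] M. Dyer, A. Frieze, M. Jerrum. On counting independent sets in sparse graphs. *SIAM J. Comput.*, 2002.
- [DGGJ04] M. Dyer, L. A. Goldberg, C. Greenhill, M. Jerrum. The relative complexity of approximate counting problems. *Algorithmica*, 2004.
- [DGJ10] M. Dyer, L. A. Goldberg, M. Jerrum. An approximation trichotomy for Boolean #CSP. *JCSS*, 2010.
- [DGJR10] M. Dyer, L. A. Goldberg, M. Jalsenius, D. Richerby. The complexity of approximating bounded-degree Boolean #CSP. *STACS*, 2010.
- [Fed01] T. Feder. Fanout limitations on constraint systems. *Theoret. Comput. Sci.*, 2001.
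- [HPR20] T. Helmuth, W. Perkins, G. Regts. Algorithmic Pirogov–Sinai theory. *Probab. Theory Related Fields*, 2020.
- [JKP20] M. Jenssen, P. Keevash, W. Perkins. Algorithms for #BIS-hard problems on expander graphs. *SIAM J. Comput.*, 2020.
- [KKR18] A. Kazda, V. Kolmogorov, M. Rolínek. Even delta-matroids and the complexity of planar Boolean CSPs. *ACM Trans. Algorithms*, 2018.
- [LL15] J. Liu, P. Lu. FPTAS for counting monotone CNF. *SODA*, 2015.
- [LM26] C. Liu, B. Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803.
- [LY26] J. Liu, Y. Yin. Approximating #BIS in exp(Õ(n^{1/3})) time. arXiv:2611.06657.
- [McQ12] C. McQuillan. Degree two approximate Boolean #CSPs with variable weights. arXiv:1204.5714.
- [OAI26] OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, 2026.
- [Sch78] T. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
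- [Sly10] A. Sly. Computational transition at the uniqueness threshold. *FOCS*, 2010.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.*, 1986.
- [Wei06] D. Weitz. Counting independent sets up to the tree threshold. *STOC*, 2006.
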